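\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Sym}{Sym}

\title{\sc Simplicial Trees Are Characterized by Their Facet Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The facet ideal of a simplicial forest has sliding depth, is of linear
type and is normally torsion-free. We prove the converse: a normally
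torsion-free square-free monomial ideal that has sliding depth, or is of
linear type, comes from a forest. The proof rests on a determination of
the excluded minors of simplicial forests. We then show that a strongly
Cohen-Macaulay square-free monomial ideal comes from a forest unless it
localizes to a triangle or a pentagon. We classify the strongly
Cohen-Macaulay ideals among all polarizations of Artinian monomial
ideals, and among all edge ideals of graphs.
\end{abstract}

Every square-free monomial ideal $I$ is the facet ideal $\F(\Delta)$ of
the simplicial complex $\Delta$ whose facets are the supports of its
minimal generators. Simis, Vasconcelos and Villarreal ([SVV]) showed that
$I$ has sliding depth when $\Delta$ is a tree in the sense of graph
theory. Faridi ([F1]) introduced simplicial trees and forests and extended
this to all dimensions. The facet ideal of a forest has sliding depth, is
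of linear type, and is normally torsion-free, that is, $I^t=I^{(t)}$ for
all $t$. If it is Cohen-Macaulay, then it is strongly Cohen-Macaulay.

No one of these properties singles out forests. The ideal
$$(xy,yz,zx)$$
of a triangle is strongly Cohen-Macaulay and of linear type, and the ideal
$$(xy,yz,zw,wx)$$
of a square is normally torsion-free.

We show that in combination they do. Our main result
(Theorem~\ref{main}) is the converse of Faridi's theorem:
\begin{center}
$\Delta$ is a forest $\iff$ $I$ has sliding depth and is normally
torsion-free\\
$\iff$ $I$ is of linear type and is normally torsion-free.
\end{center}
In particular, sliding depth extends to no further bipartite graph,
unimodular complex or Mengerian complex. Normal torsion-freeness can be
weakened to the packing property, so the Conforti-Cornu\'ejols conjecture
holds for ideals with sliding depth and for ideals of linear type
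(Corollary~\ref{cc}). The combinatorial core of the proof is the list of
excluded minors for forests, which consists of three infinite families and
one complex on five vertices (Theorem~\ref{excluded}).

For the strongly Cohen-Macaulay property no hypothesis on powers is
needed. Such a facet ideal comes from a forest unless one of its
localizations is a triangle or a pentagon (Theorem~\ref{dichotomy}). Hence
the polarization of an Artinian monomial ideal is strongly Cohen-Macaulay
exactly when it comes from a forest (Corollary~\ref{artinian}). For graphs
we also determine how triangles and pentagons can occur, and obtain the
complete list of strongly Cohen-Macaulay edge ideals
(Theorem~\ref{graphs}). We do not give such a list for complexes of higher
dimension that localize to a triangle or a pentagon.

Forests were characterized by the absence of special cycles in [HHTZ], and
we start from that description. Linear type was settled for graphs in
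[Vi3]. In higher dimension it is studied in [AF], [FL] and [K], which give
sufficient conditions, a partition criterion, and complete answers for
special generator graphs. Licci ideals are strongly Cohen-Macaulay ([H]).
The licci edge ideals were classified in [KTY], and further licci facet
ideals in [BCJ].

\section{Basic Setup}

Let $V$ be a set of $n$ elements, $k$ a field,
$R=k[x_v\mid v\in V]$ and $\m=(x_v\mid v\in V)$. Extending $k$ affects
none of the properties below, so we take $k$ infinite. Depth is taken at
$\m$, and the zero module has infinite depth. For $S\subseteq V$ put
$x_S=\prod_{v\in S}x_v$.

A complex $\Delta$ on $V$ is given by its facets, which are nonempty and
pairwise incomparable subsets of $V$. Its facet ideal $I=\F(\Delta)$ is
generated by the $x_F$ with $F$ a facet. A set containing no facet is
\emph{independent}. The largest size $\alpha(\Delta)$ of an independent
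set equals $\dim R/I$, and $\Delta$ is \emph{unmixed} if all maximal
independent sets have this size.

\begin{definition}[special cycle, forest]
A \emph{special $r$-cycle}, $r\geq3$, is a sequence of facets
$(F_1,\ldots,F_r)$ together with distinct vertices $v_1,\ldots,v_r$, its
\emph{nodes}, such that
$F_i\cap\{v_1,\ldots,v_r\}=\{v_{i-1},v_i\}$ for all $i$ modulo $r$. By
[HHTZ, Theorem~3.2], $\Delta$ is a \emph{forest} in the sense of [F1] if
and only if it has no special cycle. We take this as the definition.
\end{definition}

\begin{definition}[minor]
For $W\subseteq V$, the \emph{restriction} $\Delta|_W$ is the complex on
$W$ formed by the facets contained in $W$. For an independent set $U$, the
\emph{contraction} $\Delta/U$ is the complex on $V\setminus U$ whose
facets are the minimal sets of the form $F\setminus U$. A \emph{minor} is
a restriction of a contraction.
\end{definition}

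Restriction sets variables equal to $0$, and contraction inverts them. The
two operations commute. A special cycle of a minor lifts to $\Delta$, so
minors of forests are forests.

\begin{definition}[sliding depth and related conditions]
Let $\HH_i(I)$ be the Koszul homology of a set of $q$ generators of $I$.
The ideal has \emph{sliding depth} if $\depth\HH_i(I)\geq n-q+i$ for all
$i$. It is \emph{strongly Cohen-Macaulay} if every nonzero $\HH_i(I)$ is
Cohen-Macaulay, necessarily of dimension $\dim R/I$. It satisfies $\F_1$
if $\mu(I_\p)\leq\height\p$ for all primes $\p\supseteq I$. It is of
\emph{linear type} if $\Sym^t(I)\to I^t$ is injective for all $t$.
\end{definition}

The first two conditions do not depend on the generators, and the second
implies the first. Both pass to contractions. Neither is affected by
adding or discarding one-element facets together with their variables.

Let $Z_i$ be the Koszul cycles of $I$, and let $S=k[T_F]$ have one
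variable for each facet. We augment the degree $t$ part of the
approximation complex $\mathcal Z$ of [HSV] by the map $T_F\mapsto x_F$:
\begin{equation}\label{Z}
0\to Z_t\otimes_kS_0\to\cdots\to Z_1\otimes_kS_{t-1}\to
R\otimes_kS_t\to R\to0.
\end{equation}
The last term is placed in homological degree $-1$. We write $E^t_j$ for
the $j$th homology module, so that
$$E^t_{-1}=R/I^t,\qquad E^t_0=\ker\big(\Sym^t(I)\to I^t\big).$$
These modules do not depend on the generators ([HSV]), and they vanish for
the unit ideal. They are $\mathbb Z^V$-graded, with $T_F$ in the degree of
$x_F$. We use the following known results.

\begin{theorem}\label{known}
(a) {\rm([HSV], see also [V, Chapter~3])} If $I$ has sliding depth and
satisfies $\F_1$, then $E^t_j=0$ for all $j\geq0$ and all $t$. In
particular $I$ is of linear type.

(b) {\rm([F1], [HHTZ])} The facet ideal of a forest has sliding depth,
satisfies $\F_1$ and is normally torsion-free.

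(c) {\rm([F1], [F2])} The facet ideal of an unmixed forest is strongly
Cohen-Macaulay.

(d) {\rm([Vi1], [Vi2])} The triangle and the pentagon are the only cycles
with a Cohen-Macaulay edge ideal.
\end{theorem}

\begin{remark}\label{inherit}
In a multidegree supported on $W$, the complex (\ref{Z}) for $\Delta$
agrees with the one for $\Delta|_W$. The same holds for $I^t$, for its
integral closure $\overline{I^t}$, and for $I^{(t)}$. All of these commute
with localization. So for fixed $t$, each of the conditions
$$E^t_0=0,\qquad I^t=I^{(t)},\qquad \overline{I^t}=I^{(t)}$$
passes to minors.
\end{remark}

\begin{definition}[critical complex]
A complex is \emph{critical} if it is not a forest, has no one-element
facet, and $\Delta/v$ is a forest for every $v\in V$.
\end{definition}

If $\Delta$ is not a forest, contract a maximal set $U$ for which
$\Delta/U$ is not a forest, and discard the one-element facets. The result
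is critical. For a critical complex, Theorem~\ref{known} shows that the
inequality in $\F_1$ holds at all primes $\p\neq\m$. It also shows that
$I^{(t)}/I^t$ and the modules $E^t_j$ with $j\geq0$ have finite length.

\section{Simplicial complexes that are not trees}

A special cycle need not survive when the vertices other than its nodes
are contracted, since other facets can shrink inside its facets. We
determine exactly how this can happen in a minimal example.

\begin{definition}[the excluded minors]
For $m\geq3$:
\begin{itemize}
\item $C_m$ is the graph cycle of length $m$;
\item $J_m$ has the facets $\{1,\ldots,m\}$ and $\{0,i\}$, $1\leq i\leq m$;
\item $D_m$ has the facets $\{a_1,\ldots,a_m\}$, $\{b_1,\ldots,b_m\}$ and
$\{a_i,b_i\}$, $1\leq i\leq m$.
\end{itemize}
Finally, $C_5^3$ has the facets $\{i,i+1,i+2\}$, $i\in\mathbb Z/5$.
\end{definition}

The odd cycles, $J_m$ and $C_5^3$ are familiar from Lehman's theory of
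non-ideal clutters ([L], [C]). The complexes $D_m$ occur in [W] as
forbidden minors for chordality.

\begin{theorem}[Excluded minors for forests]\label{excluded}
A complex is a forest if and only if none of its minors is $C_m$, $J_m$,
$D_m$ $(m\geq3)$ or $C_5^3$.
\end{theorem}

Each listed complex has a special cycle, which proves one implication. For
the other, assume for the rest of this section that $\Delta$ is not a
forest and that all its proper minors are forests. We must show that
$\Delta$ is on the list.

Say that a facet $G$ \emph{undercuts} a facet $F$ \emph{at} $u$ if
$G\setminus F=\{u\}$. The set $F\setminus\{u\}$ is a facet of $\Delta/u$
exactly when $F$ is not undercut at $u$. A facet containing $u$ is never
undercut at $u$. Minimality gives the following for every special cycle.
\begin{enumerate}
\item[(P1)] Its facets cover $V$. In particular $\Delta$ has no
one-element facet.
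\item[(P2)] If $u$ is not a node, one of its facets is undercut at $u$.
\item[(P3)] If $u$ is not a node, one of its facets $F$ is undercut at $u$
by a facet that misses one of the two nodes in $F$.
\end{enumerate}
If (P1) or (P2) failed, the cycle would survive in a proper minor. If (P3)
failed, we could replace every facet undercut at $u$ by a facet
undercutting it, and the new cycle would violate (P2).

\begin{lemma}\label{three}
If $\Delta$ has a special $3$-cycle, then it is $C_3$, $J_m$ or $C_5^3$.
\end{lemma}

\begin{proof}
Let $(F_1,F_2,F_3)$ be a special $3$-cycle. By (P2) no vertex lies in all
three facets. So $V$ is partitioned into the sets $X_i$ of vertices lying
in $F_i$ only, and the nonempty sets
$$Y_1=F_2\cap F_3,\qquad Y_2=F_1\cap F_3,\qquad Y_3=F_1\cap F_2.$$
We begin with an observation, which also holds with $1$ and $2$
interchanged.

\smallskip\noindent
$(*)$ \emph{If $G$ undercuts $F_3$ at $u\in Y_3$ and misses $Y_1$, then
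$X_1=\emptyset$, and either $G=F_1$ or $G$ meets $X_3$.}

\smallskip\noindent
Indeed, if $G$ misses $X_3$, then $G\subseteq F_1$, so $G=F_1$ and
$X_1=\emptyset$. Otherwise $(G,F_2,F_3)$ is a special $3$-cycle, and (P1)
gives $X_1=\emptyset$.

\medskip\noindent
\emph{Case 1: some special $3$-cycle has $|Y_3|\geq2$.} Let $u\in Y_3$. We
can choose nodes other than $u$, so some facet $G_u$ undercuts $F_3$ at
$u$. It misses $Y_1$ or $Y_2$, since otherwise $(F_1,F_2,G_u)$ would
violate (P2). It is neither $F_1$ nor $F_2$, so it meets $X_3$ by $(*)$.

Take $u\neq u'$ in $Y_3$, and put $G=G_u$, $G'=G_{u'}$. We claim that
$G\cap G'\cap X_3\neq\emptyset$. Suppose not. Then $(F_2,G,F_3,G')$ is a
special $4$-cycle whose nodes are $u$, $u'$ and two vertices of $X_3$. Fix
$y\in Y_1$, and suppose that $H$ undercuts $G$ at $y$. Then
$H\subseteq F_3\cup\{u\}$ and $H$ misses $G'\cap X_3$, so $u\in H$.
Moreover $H$ meets $X_3$. For otherwise $H$ meets $Y_2$, because
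$H\not\subseteq F_2$, and then $(F_1,F_2,H)$ is a special $3$-cycle that
does not cover $X_3$. Thus $H$ can replace $G$ in the $4$-cycle, and the
same applies to $G'$. After these replacements no facet of the $4$-cycle
is undercut at $y$. This contradicts (P2) and proves the claim.

Take $w\in G\cap G'\cap X_3$. Both $(G,G',F_1)$ and $(G,G',F_2)$ are
special $3$-cycles with nodes $u,u',w$. By (P1),
$$X_1=X_2=\emptyset,\qquad Y_1\cup Y_2\cup X_3\subseteq G\cup G'.$$
Hence exactly one of $G_u,G_{u'}$ misses $Y_1$, and the other misses
$Y_2$. As this holds for every pair $u,u'$, we get $|Y_3|=2$.

We have shown that in any special $3$-cycle, $|Y_3|\geq2$ forces
$X_1=X_2=\emptyset\neq X_3$. By symmetry it therefore also forces
$Y_1=\{y_1\}$ and $Y_2=\{y_2\}$. Say $y_2\in G$ and $y_1\in G'$. Apply
this conclusion to $(G,F_1,G')$, in which $G\cap F_1=\{u,y_2\}$. It gives
$G\subseteq F_1\cup G'$ and $G\cap G'=\{w\}$, so $G=\{u,y_2,w\}$. Likewise
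$G'=\{u',y_1,w\}$, and hence $X_3=\{w\}$.

Now $F_1,F_2,G',F_3,G$ are the five consecutive triples in the cyclic
order $y_2,u,u',y_1,w$. Any other facet would be a non-consecutive triple,
say $\{0,1,3\}$ after numbering the vertices by $\mathbb Z/5$. With
$\{0,1,2\}$ and $\{1,2,3\}$ it would form a special $3$-cycle violating
(P1). So $\Delta=C_5^3$.

\medskip\noindent
\emph{Case 2: in every special $3$-cycle each $Y_i$ is a single vertex
$y_i$.} If all $X_i$ are empty, then $\Delta=C_3$. Otherwise let
$u\in X_1$. By (P3) and symmetry, some $G$ undercuts $F_2$ at $u$ and
misses $y_1$ or $y_3$.

Suppose that $y_1\notin G$. Since $G\not\subseteq F_1$, there is
$w\in G\cap X_2$. Then $(F_1,G,F_2,F_3)$ is a special $4$-cycle with nodes
$u,w,y_1,y_2$. By (P3), some $H$ undercuts $F_3$ or $G$ at $y_3$ and
misses a node of that facet. If the facet is $F_3$, then $(*)$ makes $X_1$
or $X_2$ empty, which is false. If it is $G$, then $y_3\notin G$, so
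$(F_1,F_2,G)$ is a special $3$-cycle and $G=\{u,w\}$. But then $H$ is
properly contained in $F_1$ or in $F_2$, which is impossible.

So $y_1\in G$ and $y_3\notin G$. The special $3$-cycle $(F_1,F_2,G)$ gives
$G=\{u,y_1\}$ and $X_3=\emptyset$. Then $(F_1,F_3,G)$ gives
$X_2=\emptyset$. Since $u\in X_1$ was arbitrary, $V=F_1\cup\{y_1\}$ and
$\{y_1,v\}$ is a facet for every $v\in F_1$. There is no room for another
facet, so $\Delta=J_m$ with $m=|F_1|$.
\end{proof}

\begin{lemma}\label{long}
If $\Delta$ has no special $3$-cycle, then it is $C_m$ or $D_m$.
\end{lemma}

\begin{proof}
Let $Z=(F_0,\ldots,F_{r-1})$ be any shortest special cycle, so $r\geq4$.
By (P2) no vertex lies in all the $F_i$. If $u$ lies in $F_i$ and $F_j$,
$j\geq i+2$, and in no facet between them, then $(F_i,\ldots,F_j)$ is a
special cycle, which must have length $r$. So $V$ is partitioned into the
sets $X_i$ of vertices lying in $F_i$ only, and the sets
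$Y_i=F_i\cap F_{i+1}$. Any choice of $v_i\in Y_i$ gives nodes for $Z$.

Suppose that $G$ undercuts $F_0$ at $u$. We prove three statements, which
remain true after rotating or reflecting the indices.
\begin{enumerate}
\item[(i)] If $u\notin F_{-1}\cup F_1$, then $r=4$, $u\in X_2$ and
$G\setminus\{u\}\subseteq X_0$.
\item[(ii)] If $u\in Y_1$, then $X_1=\emptyset$, and either
$X_0\neq\emptyset$ or $Y_1=\{u\}$.
\item[(iii)] If $u\in X_1$, then $G$ contains $Y_0$ and meets $Y_{-1}$.
\end{enumerate}

For (i), let $j$ be least with $u\in F_j$, so $2\leq j\leq r-2$. If $G$
met $Y_0$, then $(G,F_1,\ldots,F_j)$ would be a special cycle shorter than
$Z$. By symmetry $G$ also misses $Y_{-1}$, so
$G\setminus\{u\}\subseteq X_0$. Now $(G,F_0,\ldots,F_j)$ is a special
cycle, which forces $j=r-2$. By symmetry the greatest index of a facet
containing $u$ is $2$. Hence $r=4$ and $u\in X_2$.

For (ii) and (iii), note first that $G=F_1$ implies $X_1=\emptyset$ and
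$Y_1=\{u\}$. So assume $G\neq F_1$, and choose
$w\in G\setminus F_1\subseteq Y_{-1}\cup X_0$. Then $Y_0\subseteq G$,
since otherwise $(G,F_0,F_1)$ is a special $3$-cycle.

If $u\in Y_1$, then $G$ misses $Y_{-1}$, since otherwise it could replace
both $F_0$ and $F_1$ and shorten $Z$. So $w\in X_0$, and $G$ can replace
$F_1$. By (P1), $X_1=\emptyset$. This proves (ii).

If $u\in X_1$ and $G$ misses $Y_{-1}$, then $w\in X_0$, and
$(F_0,G,F_1,\ldots,F_{r-1})$ is a special cycle with nodes
$w,u,v_1,\ldots,v_{r-1}$. The vertex $v_0$ lies in $F_0$, $G$ and $F_1$.
By (P2) some other $F_l$ is undercut at $v_0$. Then (i) and (ii) show that
$X_0$ or $X_1$ is empty, a contradiction. This proves (iii).

We deduce one more statement.
\begin{enumerate}
\item[(iv)] If $u\in X_j$, then $r=4$ and $F_{j+2}$ is undercut at $u$.
\end{enumerate}
Otherwise, by (i), only $F_{j-1}$ and $F_{j+1}$ can be undercut at $u$.
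Replace each of these that is undercut by a facet undercutting it. By
(iii) we can choose $v_{j-2}$ and $v_{j+1}$ so that the result is a
special cycle, and it violates (P2).

\medskip\noindent
\emph{Case 1: all $X_j$ are empty.} If $|Y_j|\geq2$, then (P2) applied to
a vertex of $Y_j$ contradicts (i) or (ii). So $F_i=\{v_{i-1},v_i\}$ for
all $i$. Any further facet would contain no two consecutive nodes and
would create a shorter special cycle. Hence $\Delta=C_r$.

\medskip\noindent
\emph{Case 2: some $X_j$ is nonempty, say $u\in X_2$.} Then $r=4$, and
some $G$ undercuts $F_0$ at $u$ as in (i). The cycles $(F_0,F_1,F_2,G)$
and $(F_0,G,F_2,F_3)$ are special, so $X_1=X_3=\emptyset$. Thus $V$ is the
disjoint union of $A=F_0$ and $B=F_2$.

The facets $F_1,F_3,G$ are pairwise disjoint, and each meets both $A$ and
$B$. Given $v\in A$, two of them avoid $v$ and form a special $4$-cycle
with $A$ and $B$. By (iv) for that cycle, there is a facet $G_v$ with
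$G_v\cap A=\{v\}$. Likewise each $v\in B$ has a facet $G_v$ with
$G_v\cap B=\{v\}$.

Since there is no special $3$-cycle, two facets that share a vertex of $B$
have comparable intersections with $A$, and conversely with $A$ and $B$
interchanged. Let $v\in A$ and $z,z'\in G_v\cap B$. Comparing $G_z$ and
$G_{z'}$ with $G_v$ shows that both contain $v$. Comparing them with each
other then gives $z=z'$. So every $G_v$ has two elements, and by symmetry
this also holds for $v\in B$. A facet other than $A$ and $B$ meets both
sets. If it contains $v$, the same comparison shows that it contains
$G_v$, and so equals $G_v$. Hence the remaining facets form a perfect
matching between $A$ and $B$, and $\Delta=D_m$ with $m\geq3$.
\end{proof}

Lemmas~\ref{three} and~\ref{long} prove Theorem~\ref{excluded}.

\section{Sliding depth and linear type}

Each excluded minor has a visible algebraic defect.

\begin{lemma}\label{defect}
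(a) $E^2_0\neq0$ for $D_m$, and $E^s_0\neq0$ for $C_{2s}$.

(b) $\overline{I^2}\neq I^{(2)}$ for $J_m$ and $C_5^3$, and
$\overline{I^{s+1}}\neq I^{(s+1)}$ for $C_{2s+1}$.
\end{lemma}

\begin{proof}
(a) We have $\Sym(I)/\m\Sym(I)=k[T_F]$. So a relation of the Rees algebra
that is nonzero modulo $\m$ is nonzero in $\Sym(I)$. For $C_{2s}$, the two
perfect matchings give such a relation. For $D_m$, use the fact that the
product of the two large generators is divisible by the product of two
quadratic ones.

(b) In each case the exponent $t$ is the least size of a vertex cover, so
$x_V\in I^{(t)}$. Give all vertices weight $1/2$ in $C_{2s+1}$, and weight
$1/3$ in $C_5^3$. In $J_m$ give $0$ the weight $1-1/m$ and the other
vertices weight $1/m$. Every facet has weight $1$ and $V$ has weight less
than $t$. Hence $x_V\notin\overline{I^t}$.
\end{proof}

Sliding depth is a weak condition when the number of generators is large.
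The next lemma lets us bound that number. It adapts an argument from
[HVV].

\begin{lemma}\label{reduction}
Let $(R,\m)$ be a regular local ring of dimension $n$, and let
$I\subseteq\m$ have sliding depth. If $\fa=(g_1,\ldots,g_r)\subseteq I$,
$r<n$, and $I/\fa$ has finite length, then $I=\fa$.
\end{lemma}

\begin{proof}
Extend $g_1,\ldots,g_r$ to generators $g_1,\ldots,g_q$ of $I$, and put
$H^s_i=\HH_i(g_1,\ldots,g_s)$. We prove that
$$\depth H^s_i\geq n-s+i\qquad(r\leq s\leq q)$$
by descending induction on $s$ and, for fixed $s$, on $i$. The case $s=q$
is sliding depth, and $H^s_i=0$ for $i>s$.

Let $s<q$ and $g=g_{s+1}$. Since $\fa$ annihilates every $H^s_j$, the
modules $gH^s_j$ have finite length. With $N=(0:_{H^s_i}g)$ there is an
exact sequence
$$0\to H^s_{i+1}/gH^s_{i+1}\to H^{s+1}_{i+1}\to N\to0.$$
Let $0\leq p<n-s+i$. By induction $\HH^p_\m(H^{s+1}_{i+1})=0$ and
$$\HH^{p+1}_\m(H^s_{i+1}/gH^s_{i+1})=\HH^{p+1}_\m(H^s_{i+1})=0.$$
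So $\HH^p_\m(N)=0$. For $p\geq1$ this module maps onto $\HH^p_\m(H^s_i)$,
and for $p=0$ it contains the socle of $H^s_i$. Thus
$\HH^p_\m(H^s_i)=0$, which completes the induction.

For $s=r$ and $i=0$ we get $\depth R/\fa\geq1$. Hence $I/\fa=0$.
\end{proof}

\begin{theorem}[Main Theorem: algebraic characterization of forests]
\label{main}
For a complex $\Delta$ with facet ideal $I$, the following are equivalent.
\begin{enumerate}
\item[(1)] $\Delta$ is a forest.
\item[(2)] $I$ has sliding depth and $I^t=I^{(t)}$ for all $t$.
\item[(3)] $I$ is of linear type and $I^t=I^{(t)}$ for all $t$.
\item[(4)] $I$ has sliding depth and $\overline{I^t}=I^{(t)}$ for all $t$.
\item[(5)] $I$ is of linear type and $\overline{I^t}=I^{(t)}$ for all $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{known}, (1) implies (2) and (3). These imply (4) and (5)
respectively, since $I^t\subseteq\overline{I^t}\subseteq I^{(t)}$.
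Condition (5) passes to minors and fails for every excluded minor, by
Lemma~\ref{defect}. So (5) implies (1) by Theorem~\ref{excluded}.

Suppose that (4) holds and $\Delta$ is not a forest. We may assume that
$\Delta$ is critical, and we localize at $\m$. As $I\neq\m$, the ideal
$\m$ is not associated to any $I^{(t)}=\overline{I^t}$. By McAdam's
theorem ([M]), an ideal of analytic spread $n$ in a regular local ring of
dimension $n$ has $\m$ associated to $\overline{I^t}$ for large $t$. So
$I$ has a reduction $\fa$ with fewer than $n$ generators.

For $\p\neq\m$ the ideal $I_\p$ is of linear type or is the unit ideal, so
it has no proper reduction. Thus $I/\fa$ has finite length, and $I=\fa$ by
Lemma~\ref{reduction}. Now $I$ satisfies $\F_1$, so it is of linear type
by Theorem~\ref{known}(a). Hence (5) holds and $\Delta$ is a forest, a
contradiction.
\end{proof}

A complex has the \emph{packing property} if every minor has as many
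pairwise disjoint facets as there are vertices in its smallest vertex
cover. The Conforti-Cornu\'ejols conjecture ([C]) predicts that its facet
ideal is then normally torsion-free.

\begin{corollary}[Packing property]\label{cc}
If $\Delta$ has the packing property and $I$ has sliding depth or is of
linear type, then $\Delta$ is a forest. In particular the
Conforti-Cornu\'ejols conjecture holds for these two classes of ideals.
\end{corollary}

\begin{proof}
By Lehman's theorem ([L], [C]), the packing property makes the polyhedron
of fractional vertex covers integral. This is equivalent to
$\overline{I^t}=I^{(t)}$ for all $t$ (see [HHTZ, Section~1]).
\end{proof}

\section{Strongly Cohen-Macaulay complexes}

A strongly Cohen-Macaulay facet ideal need not satisfy $\F_1$
(Example~\ref{twotriangles}). So we use (\ref{Z}) only for small $t$, and
one multidegree at a time.

\begin{lemma}\label{torsion}
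Let $I=\F(\Delta)$ be strongly Cohen-Macaulay of height at least $2$, and
let $d=\dim R/I$. Let $j\geq-1$, $1\leq t\leq d+1+j$ and
$b\in\mathbb Z^V$. Suppose that $E^t_i[x_U^{-1}]_b=0$ for all $i>j$ and
all nonempty $U\subseteq V$. Then $\HH^0_\m(E^t_j)_b=0$.

In particular, if $E^t_i$ has finite length for all $i\geq j$, and
$t\leq d+1+j$, then $E^t_j=0$.
\end{lemma}

\begin{proof}
Let $K_i$ and $B_i$ be the Koszul chains and boundaries. We have
$n\geq d+2$ and exact sequences
$$0\to B_i\to Z_i\to\HH_i(I)\to0,\qquad 0\to Z_{i+1}\to K_{i+1}\to B_i\to0.$$
Starting from $Z_0=R$, they give $\depth B_i\geq d+1$ and
$\depth Z_i\geq d+2$ for all $i$.

Tensor (\ref{Z}) with the \v Cech complex on the variables and take the
part of multidegree $b$. By the depth bound, the total cohomology vanishes
in degrees less than $d+2-t$. The other spectral sequence has
$\HH^p_\m(E^t_i)_b$ in total degree $p-i$. No differential enters
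$\HH^0_\m(E^t_j)_b$. The differentials leaving it land in subquotients of
$\HH^p_\m(E^t_{j+p-1})_b$ with $p\geq2$, and these vanish by hypothesis.
So this term survives. Since $-j<d+2-t$, it is zero.
\end{proof}

\begin{theorem}[Forests, triangles and pentagons]\label{dichotomy}
Suppose that $\F(\Delta)$ is strongly Cohen-Macaulay. Then either $\Delta$
is a forest, or some contraction of $\Delta$ consists of a triangle $C_3$
or a pentagon $C_5$ together with one-element facets.
\end{theorem}

\begin{proof}
We may assume that $\Delta$ is critical, and must show that it is $C_3$ or
$C_5$. The ideal $I$ is unmixed and not principal, so it has height at
least $2$. Put $d=\alpha(\Delta)$. Lemma~\ref{torsion} with $j=0$ and with
$j=-1$ gives
\begin{equation}\label{low}
E^t_0=0\ \ (t\leq d+1),\qquad I^t=I^{(t)}\ \ (t\leq d).
\end{equation}

Let $\Gamma$ be an excluded minor occurring in $\Delta$. All proper
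contractions of $\Delta$ are forests, so $\Gamma$ is a restriction
$\Delta|_W$. Hence $d\geq\alpha(\Gamma)$, and $\Gamma$ inherits
(\ref{low}). We have
$$\alpha(D_m)\geq1,\quad \alpha(J_m)\geq2,\quad \alpha(C_5^3)\geq2,\quad
\alpha(C_{2s})=\alpha(C_{2s+1})=s.$$
Comparing with Lemma~\ref{defect}, we find that \emph{every excluded minor
of $\Delta$ is a restriction isomorphic to $C_{2d+1}$}. Fix one of them,
with vertex set $W=\{v_0,\ldots,v_{2d}\}$ in cyclic order.

If $d=1$, then $\Delta$ is a complete graph. On four or more vertices, two
perfect matchings of four vertices would give $E^2_0\neq0$. So
$\Delta=C_3$.

Let $d\geq2$, and suppose that there is $w\in V\setminus W$. Since
$\Delta/w$ is a forest, some edge of the cycle is undercut at $w$. So we
may assume that $\{w,v_0\}$ is a facet. Choose an independent set
$S\subseteq W\setminus\{v_0\}$ of size $d$. Then $S\cup\{w\}$ contains a
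facet $G$, which contains $w$ and meets $S$. Let $v_j$ be a vertex of
$G\cap W$ nearest to $v_0$ on the cycle. By symmetry we may take
$1\leq j\leq d$. Then
$$\{w,v_0\},\ \{v_0,v_1\},\ \ldots,\ \{v_{j-1},v_j\},\ G$$
is a special cycle of length $j+2<2d+1$. Since $v_{j+1}\notin S$, it lies
in the set $W'=(W\setminus\{v_{j+1}\})\cup\{w\}$. Thus $\Delta|_{W'}$ is
not a forest. As $|W'|=2d+1$, it must itself be $C_{2d+1}$, which has no
shorter special cycle. This contradiction shows that $\Delta=C_{2d+1}$,
and $d=2$ by Theorem~\ref{known}(d).
\end{proof}

\begin{corollary}[Ideals of K\"onig type]\label{konig}
Suppose that $\Delta$ has $h=\height I$ pairwise disjoint facets. Then $I$
is strongly Cohen-Macaulay if and only if $\Delta$ is an unmixed forest.
\end{corollary}

\begin{proof}
If $\Delta$ is unmixed, every contraction again has height $h$ and has $h$
pairwise disjoint facets. This fails for a triangle or a pentagon together
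with one-element facets. Now apply Theorems~\ref{dichotomy}
and~\ref{known}(c).
\end{proof}

\begin{corollary}[Artinian monomial ideals]\label{artinian}
Let $Q\subseteq R$ be an $\m$-primary monomial ideal with $q$ minimal
generators, and let $\F(\Delta)$ be its polarization. Then
$$\ell(\HH_i(Q))\geq\binom{q-n}{i}\,\ell(R/Q)\qquad\text{for all }i,$$
and the following are equivalent: equality holds for all $i$; the ideal
$\F(\Delta)$ is strongly Cohen-Macaulay; $\Delta$ is a forest.
\end{corollary}

\begin{proof}
The polarization is Cohen-Macaulay of height $n$, and the pure powers in
$Q$ give $n$ disjoint facets. So the last two conditions are equivalent by
Corollary~\ref{konig}.

Let $A$ be the polynomial ring on the differences of variables that
specialize $\F(\Delta)$ to $Q$. The Koszul complex of $\F(\Delta)$ is a
complex of graded free $A$-modules. It is homotopy equivalent to a minimal
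one whose $i$th term has rank $\ell(\HH_i(Q))$. Since $\F(\Delta)$ is
generically a complete intersection, its $i$th Koszul homology has rank
$\binom{q-n}{i}\ell(R/Q)$ over $A$. This gives the inequality. Equality
holds for all $i$ exactly when the minimal complex has zero differential.
This happens exactly when all the homology modules are free over $A$, that
is, Cohen-Macaulay.
\end{proof}

\begin{example}
If $\Delta$ has no one-element facet, then
$\F(\Delta)+(x_vy_v\mid v\in V)$ is the polarization of
$\F(\Delta)+(x_v^2\mid v\in V)$. This whiskered ideal is always
Cohen-Macaulay. It is strongly Cohen-Macaulay if and only if $\Delta$ is a
forest.
\end{example}

\section{Strongly Cohen-Macaulay graphs}

In this section $G$ is a graph on $V$ with edge ideal $I(G)$. Cycles are
not assumed to be induced. We write $N[S]$ for $S$ together with its
neighbors. Contracting an independent set $U$ gives $G-N[U]$ together with
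one-element facets.

\begin{definition}[cell forest]
A \emph{cell} is one of the following graphs with marked vertices:
\begin{itemize}
\item a single unmarked vertex;
\item an edge with one marked vertex;
\item a triangle with two marked vertices;
\item a pentagon with two non-adjacent marked vertices.
\end{itemize}
A \emph{cell forest} is a graph obtained from a disjoint union of cells by
adding edges between marked vertices without creating any new cycle.
\end{definition}

\begin{theorem}[Classification of strongly Cohen-Macaulay edge ideals]
\label{graphs}
Over any field, the following are equivalent.
\begin{enumerate}
\item[(1)] $I(G)$ is strongly Cohen-Macaulay.
\item[(2)] $G$ is unmixed, every cycle of $G$ has length $3$ or $5$, every
triangle has a vertex of degree $2$, and no pentagon has two adjacent
vertices of degree at least $3$.
\item[(3)] $G$ is a cell forest.
\end{enumerate}
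\end{theorem}

The implication from (2) to (3) is in the spirit of the descriptions of
unmixed and Cohen-Macaulay cactus graphs in [RV] and [HMT]; we include a
proof. We will need two lemmas. The second is a variant of the inductive
step in [SVV] and [F1].

\begin{lemma}\label{four}
If $I(G)$ is strongly Cohen-Macaulay, then $E^t_j=0$ for $j\geq1$ and
$t\leq4$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $t\leq 4$. Then $I(G)$ has height at
least $2$. After a contraction, which preserves the height, we may assume
that the $E^t_j$ with $j\geq1$ have finite length and are not all zero.
Lemma~\ref{torsion} gives $t\geq d+3$, so $d\leq1$. The ideal is then
generated by variables and the edges of a complete graph $K_r$.

Every proper localization of this ideal is generated by variables or is
the unit ideal. If $r\geq4$, Lemma~\ref{torsion} therefore gives
$E^2_0=0$, which is false. If $r\leq3$, the ideal satisfies $\F_1$, and
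Theorem~\ref{known}(a) gives a contradiction.
\end{proof}

\begin{lemma}\label{glue}
Let $I'$ and $L=(g_1,g_2)$ be monomial ideals not involving the variable
$x$. If $I'$ and $I'+L$ are strongly Cohen-Macaulay and
$\height(I'+L)=\height I'+1$, then $I'+xL$ is strongly Cohen-Macaulay.
\end{lemma}

\begin{proof}
Put $d=\dim R/(I'+L)=\dim R/(I'+xL)$ and $M_j=\HH_j(I')$. Each nonzero
$M_j$ is a Cohen-Macaulay module of dimension $d+1$. Let $\fb$ be $L$ or
$xL$, with its two given generators. It contains a nonzerodivisor on every
$M_j$, so $\HH_2(\fb;M_j)=0$. Hence there are exact sequences
\begin{equation}\label{two}
0\to M_j/\fb M_j\to\HH_j(I'+\fb)\to\HH_1(\fb;M_{j-1})\to0.
\end{equation}

If $\depth M_j/\fb M_j\geq d$, then $\depth\HH_1(\fb;M_j)\geq d$. Indeed,
$\fb M_j$ and the kernel $Z$ of $M_j^2\to\fb M_j$ then have depth at least
$d+1$, and $\HH_1(\fb;M_j)\cong Z/M_j$.

Using this and (\ref{two}) with $\fb=L$, induction on $j$ gives
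$\depth M_j/LM_j\geq d$ for all $j$. The exact sequence
$$0\to M_j/LM_j\stackrel{x}{\longrightarrow}M_j/xLM_j\to M_j/xM_j\to0$$
then gives $\depth M_j/xLM_j\geq d$. Now (\ref{two}) with $\fb=xL$ shows
that $\depth\HH_j(I'+xL)\geq d$ for all $j$.
\end{proof}

\noindent{\bf Proof that (1) implies (2).}
The graph is unmixed because $I(G)$ is Cohen-Macaulay. Given a cycle $C$,
choose a maximal independent set $U_0$ of $G-N[C]$, and put
$G_C=G-N[U_0]$. The edge ideal $I$ of $G_C$ is strongly Cohen-Macaulay of
height at least $2$, and every vertex of $G_C$ has a neighbor on $C$. In
Steps 1 to 3 the modules $E^t_i$ are those of $G_C$. We put
$d=\alpha(G_C)$ and let $b$ be the multidegree of $x_C$.

\medskip\noindent
\emph{Step 1: if $C$ is induced, then $E^t_i[x_U^{-1}]_b=0$ for $i\geq0$
and $U\neq\emptyset$.} By Remark~\ref{inherit} we may compute this in the
subgraph induced on $C\cup U$. The set $N[U]$ meets $C$. So after
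inverting $x_U$ we get the unit ideal, or an ideal generated by variables
and the edges of a proper induced subgraph of $C$. The latter comes from a
forest, and Theorem~\ref{known} applies.

\medskip\noindent
\emph{Step 2: a shortest cycle $C$ of length other than $3$ or $5$ cannot
be even.} A chord would split $C$ into two cycles with lengths in
$\{3,5\}$. So $C$ is induced or has length $4$, $6$ or $8$.

Suppose that $C=v_1\cdots v_{2t}$. Then $d\geq t-1$. This is clear if $C$
is induced or $t=2$. If $t=3$, opposite vertices are not adjacent. If
$t=4$, chords can only join opposite vertices, so $\{v_1,v_3,v_6\}$ is
independent. We apply Lemma~\ref{torsion} with $j=0$, using Step 1 if $C$
is induced and Lemma~\ref{four} otherwise. It gives
$\HH^0_\m(E^t_0)_b=0$.

On the other hand, the two perfect matchings of $C$ give an element
$$f=T_{12}T_{34}\cdots T_{2t-1,2t}-T_{23}T_{45}\cdots T_{2t,1}$$
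of $(E^t_0)_b$, which is nonzero as in Lemma~\ref{defect}. Let $w$ be any
vertex of $G_C$, say adjacent to $v_1$. In $\Sym(I)$ we have
\begin{align*}
x_wT_{12}T_{34}\cdots T_{2t-1,2t}
&=x_2T_{w1}T_{34}\cdots T_{2t-1,2t}=\cdots\\
&=x_{2t}T_{w1}T_{23}\cdots T_{2t-2,2t-1}
=x_wT_{2t,1}T_{23}\cdots T_{2t-2,2t-1}.
\end{align*}
So $\m f=0$, a contradiction.

\medskip\noindent
\emph{Step 3: let $C$ be an induced cycle of length $2s+1$. If $G$ has no
$4$-cycle and no even cycle shorter than $C$, then $G_C=C$.} We have
$x_C\notin I^{s+1}$ and $\m x_C\subseteq I^{s+1}$. By Step 1 and
Lemma~\ref{torsion} with $j=-1$, this forces $d\leq s$.

Suppose that $G_C$ has a vertex $w\notin C$. Removing one or two vertices
from $C$ leaves an independent set of size $s$. So $w$ has at least three
neighbors on $C$. They divide $C$ into arcs, and some two consecutive arcs
have lengths $a,a'$ with $a+a'\leq\frac23(2s+1)$. There are cycles through
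$w$ of lengths $a+2$, $a'+2$ and $a+a'+2$, and one of these numbers is
even. It is less than $2s+1$ if $s\geq3$, and equals $4$ if $s\leq2$. This
is a contradiction.

\medskip
By Steps 2 and 3, a shortest cycle $C$ of length other than $3$ or $5$
would satisfy $G_C=C$, contrary to Theorem~\ref{known}(d). So all cycles
have length $3$ or $5$. In particular they are induced, and $G_C=C$ for
each of them.

\medskip\noindent
\emph{Step 4: the degree conditions.} Let $v_1,v_2,\ldots$ be the vertices
of a cycle $C$. There is no even cycle, so after the edges of $C$ are
removed the $v_i$ lie in distinct components $H_i$. Since $G_C=C$, the set
$U_0$ dominates every vertex outside $C$. Hence
$\alpha(G)=|U_0|+\alpha(C)$.

If $v_i$ has degree at least $3$, choose a maximal independent set $U_i$
of $H_i$ that contains a neighbor of $v_i$. Replace $U_0\cap H_i$ by $U_i$
and add a maximum independent set of $C$ that avoids $v_i$. This is a
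maximal independent set of $G$, so $|U_i|=|U_0\cap H_i|$.

If all three vertices of a triangle have degree at least $3$, make all
three replacements and add nothing. If the vertices $v_1,v_2$ of a
pentagon have degree at least $3$, make both replacements and add $v_4$.
In either case we get a maximal independent set of size $\alpha(G)-1$, a
contradiction. \hfill$\square$

\medskip\noindent{\bf Proof that (2) implies (3).}
Take as cells the isolated vertices, the edges that have an endpoint of
degree $1$, and the cycles. By (2) we can mark them so that each unmarked
vertex has all its neighbors in its own cell. Two cells share at most one
vertex, because $G$ has no even cycle. A shared vertex is marked in both.

Suppose that two cells share a vertex $v$. In each of them choose an
unmarked neighbor of $v$. In a pentagon $v_1\cdots v_5$ with marked
vertices $v=v_1$ and $v_3$, choose $v_2$. Take a maximal independent set
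containing $v$, and containing $v_4$ for each of the two cells that is a
pentagon. Exchanging $v$ for the two chosen neighbors gives a larger
independent set, a contradiction. So the cells are disjoint.

A maximal independent set dominates the unmarked vertices of each cell
$B$, so it meets $B$ in exactly $\alpha(B)$ vertices. Each cell also has
$\alpha(B)$ independent unmarked vertices. Let $Y$ be the set of vertices
lying in no cell. Since $G$ is unmixed, it follows that every maximal
independent set $S$ of $G$ meets $Y$ in a maximum independent set of the
induced graph $G[Y]$.

The vertices of $Y$ have degree at least $2$ and lie on no cycle. If
$Y\neq\emptyset$, choose $y\in Y$ with at most one neighbor in $Y$, and a
neighbor $v\notin Y$ of $y$. If $y$ has no neighbor in $Y$, take $S\ni v$.
If it has the neighbor $y'\in Y$, choose a neighbor $z\neq y$ of $y'$ and
take $S\supseteq\{v,z\}$. This is possible because $y$ lies on no cycle.
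In both cases $y\notin S$ and $(S\cap Y)\cup\{y\}$ is independent, a
contradiction. So the cells partition $V$. The remaining edges join marked
vertices and lie on no cycle. \hfill$\square$

\medskip\noindent{\bf Proof that (3) implies (1).}
For a cell forest, $\alpha(G)$ is the sum of the numbers $\alpha(B)$ over
the cells. Deleting a marked vertex gives a cell forest with the same
$\alpha$: an edge becomes a vertex, a triangle becomes an edge, and a
pentagon becomes two edge cells joined by an added edge.

We argue by induction on $|V|$, the case without edges being trivial.
Choose a cell $B$, other than a single vertex, that meets at most one
added edge. It has a marked vertex $x$ of degree $1$ or $2$ in $G$. Then
$G-x$ is a cell forest with independence number $\alpha(G)$.

The graph $G-N[x]$ is a cell forest with independence number
$\alpha(G)-1$. Indeed, if $B$ is an edge, we remove $B$ and at most one
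marked vertex of another cell. If $B$ is a triangle, we remove $B$. If $B$
is a pentagon, we replace it by an edge cell containing its other marked
vertex.

Let $I'=I(G-x)$, and let $L$ be generated by the neighbors of $x$. By
induction $I'$ and $I'+L=L+I(G-N[x])$ are strongly Cohen-Macaulay. Their
heights are $n-1-\alpha(G)$ and $n-\alpha(G)$. Lemma~\ref{glue}, with
$g_1=g_2$ if $x$ has degree $1$, shows that $I(G)=I'+xL$ is strongly
Cohen-Macaulay. \hfill$\square$

\begin{example}\label{twotriangles}
Two triangles joined by an edge form a cell forest. So
$$(ab,bc,ca,cd,de,ef,fd)$$
is strongly Cohen-Macaulay, although it has seven generators in six
variables and does not satisfy $\F_1$. A triangle with a whisker at each
vertex is Cohen-Macaulay and of linear type, but it is not strongly
Cohen-Macaulay.
\end{example}

\end{document}
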